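\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Gevrey stability without rational normal form]
{Long Time Stability for NLS in Gevrey Spaces without Rational Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

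\begin{abstract}
Liu and Xiang used rational normal form to show that most small Gevrey
solutions of the nonlinear Schr\"odinger equation on the circle are stable
over sub-exponentially long times. We give a short self-contained proof of
their theorem, in which one cubic change of variables and one integration by
parts replace the normal form iteration. For data of size $\eps$, the argument
reaches the longer time $\exp(c|\ln\eps|^2/\ln|\ln\eps|)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard route to long time stability of small solutions of Hamiltonian
partial differential equations is Birkhoff normal form. It needs non-resonant
linear frequencies, which are usually arranged by an external parameter such
as a mass or a potential. In that setting the stability time is polynomial in
Sobolev spaces \cite{BG06} and sub-exponential in analytic or Gevrey spaces
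\cite{FG13,BMP20,YL26}.

No such parameter is present in the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\ii u_t=-u_{xx}+\varphi(|u|^2)u,\qquad x\in\mathbb{R}/2\pi\Z .
\end{equation}
We assume throughout that $\varphi$ is real analytic near $0$, with
$\varphi(0)=0$ and $\kappa:=\varphi'(0)\ne0$. The linear frequencies are
integers, but Kuksin and P\"oschel \cite{KP96} observed that the cubic term
moves them, so that the actions can serve as inner parameters. Bourgain
\cite{B00} used this to obtain polynomial stability times for most small data
in Sobolev spaces; see also \cite{BC24}. Bernier, Faou and Gr\'ebert
\cite{BFG20} obtained such times by introducing rational normal form.

In \cite{LX}, Liu and Xiang extended rational normal form to Gevrey spaces.
They proved stability for \eqref{nls} up to the time
$\eps^{-|\ln\eps|^\beta}$, for every $\beta\in(0,1)$ and most data of size
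$\eps$. Afterwards the time $\exp(c|\ln\eps|^2/\ln|\ln\eps|)$, suggested in
\cite{B04}, was reached for the Schr\"odinger--Poisson equation by Bernier,
Camps, Gr\'ebert and Wang \cite{BCGW}, and for other non-local equations by Yu
and Li \cite{YL25}. Both papers use rational normal form. As explained in
\cite{BCGW}, the Schr\"odinger--Poisson case is easier because its cubic term
alone gives adequate small divisors; the same time is stated there to be
attainable for \eqref{nls} with more technical work. For \eqref{nls} itself we
know of no proof of the theorem of Liu and Xiang other than theirs.

The difficulty lies in the size of the divisors. Let the Gevrey weight be
$e^{\rho|a|^\theta}$, and let $k$ be a resonant integer vector whose lowest
mode is $a$. For typical data its divisor $\Omega_k$ has size roughly
\[
\eps^2\lambda(k)^2,\qquad \lambda(k)=\max\{\eps,e^{-\rho|a|^\theta}\}.
\]
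Thus one division can cost the whole decay of two Fourier coefficients. In
\cite{LX}, products of divisors are controlled by two inequalities linking all
the indices of a rational monomial, and these are shown to survive Poisson
brackets. The theorem then follows from three successive normal form
procedures, with estimates that are explicit in the number of steps.

We avoid this construction. Let $z$ be the unknown after removal of the
non-resonant cubic terms, let $\xi_a$ be the initial actions, and put
$y_a=|z_a|^2-\xi_a$. An ordinary monomial $m$ in $z,\bar z,y$, with angular
dependence given by $k$, satisfies
\begin{equation}\label{ibp}
\frac{d}{dt}\re m=\Omega_k(\xi)\im m+\sum_{m'}R_{mm'}\im m'
\end{equation}
with real constants $R_{mm'}$. We define an explicit weight $W(m)$ and study
the single number
\[
J=\sup_m\frac1{W(m)}\Big|\int_0^t\im m\,ds\Big| .
\]
If $k=0$, then $\im m=0$, so there is no integrable part to keep track of. If
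$m$ has high degree or three high indices, the trivial bound is enough. For
the other monomials we integrate \eqref{ibp} and divide by $\Omega_k(\xi)$.
The outcome is $J\le2\eps^{-10/3}+J/2$, which bounds the drift of the actions.
Products of divisors never appear. Their control is replaced by the elementary
inequality $\lambda(k-k')\le\max\{\lambda(k),\lambda(k')\}$.

Several ingredients are borrowed, although we prove all that we use. The
quintic correction of the frequencies, the shape of the small divisor
condition and Lemma \ref{lem:poles} are due to \cite{BFG20}, and our measure
estimate is a shortened form of those in \cite{BFG20,LX}. Polynomials in the
re-centered actions $y_a$ are used in \cite{B00,BC24}; Bernier and Camps
\cite{BC24} remark that they could probably replace the rational fractions of
\cite{BFG20,LX}. That averages vanish by parity in a reversible system is
classical in the direct construction of formal integrals \cite{DGGS,G88}.
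Polynomial changes of unknown and integration by parts in time are familiar
from \cite{S85,BIT,GKO}, and frequency envelopes from \cite{T01}. The role of
the third largest index is standard \cite{BG06,BCGW}, as is the Gevrey gain in
Lemma \ref{lem:weights} \cite{B05,CLSY}. What we add is the weight $W$ and the
closed inequality for $J$.

The paper is organized as follows. Section \ref{sec2} introduces the weight
and states the key estimate, Proposition \ref{prop:key}, and the main result,
Theorem \ref{thm:main}. The key estimate is proved in Section \ref{sec3}.
Section \ref{sec4} contains the change of variables and the small divisor
conditions, Section \ref{sec5} the integration by parts, and Section
\ref{sec6} the measure estimate. Section \ref{sec7} completes the proof. Two
elementary lemmas are placed in the appendix.

\section{Notations and main results}\label{sec2}

Fix $\rho>0$ and $\theta\in(0,1)$. Put $\w_a=e^{\rho|a|^\theta}$ and
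$\langle a\rangle=1+|a|$. The Gevrey space is
\[
\mc G_{\rho,\theta}=\Big\{u=\sum_{a\in\Z}u_ae^{\ii ax}\ \Big|\
\|u\|^2:=\sum_{a\in\Z}\w_a^2|u_a|^2<\infty\Big\},
\]
and $B_{\rho,\theta}(R)$ is the set $\|u\|<R$. We use the same norm for
sequences. The actions of $u$ are $I_a=|u_a|^2$. The constants $C$, and those
implied by $\lesssim$, depend only on $\rho,\theta,\varphi$. The number
$\eps>0$ is always small enough in terms of $\rho,\theta,\varphi$.

Let $\mc Z$ be the group of finitely supported $k\in\Z^\Z$ with
$\sum_ak_a=\sum_aak_a=0$, and write $|k|=\sum_a|k_a|$. The resonant subgroup is
\[
\mc R=\Big\{k\in\mc Z\ \Big|\ \sum_aa^2k_a=0\Big\}.
\]
For $n\ge0$ and $a\in\Z$ let
\[
\mc M_n(a)=\{\bb\in\Z^{2n+1}\mid b_1-b_2+b_3-\dots+b_{2n+1}=a\}.
\]
With $\mathbf 1_b$ the unit vector at $b$, we associate to $\bb\in\mc M_n(a)$
\[
z_{\bb}=z_{b_1}\bar z_{b_2}z_{b_3}\cdots z_{b_{2n+1}},\qquad
\ell(\bb)=\mathbf 1_{b_1}-\mathbf 1_{b_2}+\dots+\mathbf 1_{b_{2n+1}}
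-\mathbf 1_a\in\mc Z .
\]
In any tuple, $b_*$ denotes the first entry of largest modulus, and $\prod'$
denotes a product over the other entries.

\subsection{Weighted monomials}
In Lemma \ref{lem:cubic} we shall bring \eqref{nls} to the form
\begin{align}
\ii\dot z_a&=\omega_a(|z|^2)z_a
+\sum_{n\ge2}\sum_{\bb\in\mc M_n(a)}P_{\bb}z_{\bb},\label{system}\\
\omega_a(I)&=a^2+2\kappa\sum_bI_b-\kappa I_a+\sum_{b,c}q_{abc}I_bI_c,
\label{omega}
\end{align}
where $|z|^2=(|z_b|^2)_{b\in\Z}$, the coefficients $P_{\bb},q_{abc}$ are
\emph{real}, and
\begin{equation}\label{coeff}
|q_{abc}|\le C,\qquad |P_{\bb}|\le C^n,\qquad
P_{\bb}=0\ \text{ if }n=2\text{ and }\ell(\bb)=0 .
\end{equation}
For $k\in\mc Z$ the divisor is
\begin{equation}\label{Omega}
\Omega_k(I)=\sum_ak_a\omega_a(I)
=\sum_aa^2k_a-\kappa\sum_ak_aI_a+\sum_{a,b,c}k_aq_{abc}I_bI_c ,
\end{equation}
and we define $\lambda(k)\in[\eps,1]$ by
\[
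\lambda(k)=
\begin{cases}
1,&k\notin\mc R,\\
\max\big(\{\eps\}\cup\{\w_a^{-1}\mid k_a\ne0\}\big),&k\in\mc R .
\end{cases}
\]
In particular $\lambda(0)=\eps$. Since $\mc R$ is a group and
$\supp(k-k')\subseteq\supp k\cup\supp k'$,
\begin{equation}\label{ultra}
\lambda(k-k')\le\max\{\lambda(k),\lambda(k')\}
\le\eps^{-1}\lambda(k)\lambda(k').
\end{equation}

Fix numbers $\xi_a\ge0$ with $\sum_a\xi_a\le4\eps^2$. Along a solution of
\eqref{system} we put $y_a=|z_a|^2-\xi_a$. We also set
\[
\delta=\frac{1-\theta}{100},\qquad \nu_a=(\w_a/\eps)^{\delta}\ge1 .
\]

\begin{definition}\label{def:monomial}
A \emph{monomial} is a non-empty finite formal product
\[
m=\prod_az_a^{\alpha_a}\bar z_a^{\alpha'_a}y_a^{\gamma_a}
\quad\text{such that}\quad k(m):=\alpha-\alpha'\in\mc Z .
\]
Its \emph{index list} contains each $a$ exactly $\alpha_a+\alpha'_a+2\gamma_a$
times. The length $d=d(m)\ge2$ of this list is the \emph{degree} of $m$. If
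$j_1^*\ge\dots\ge j_d^*$ are the moduli of its entries, the \emph{height} of
$m$ is
\[
h(m)=\prod_{i=3}^{d}\nu_{j_i^*}\ge1 .
\]
\end{definition}

\begin{definition}\label{def:weight}
An \emph{envelope} is a positive sequence $p$ such that
\begin{equation}\label{envelope}
\|p\|\le5\eps,\qquad
\w_bp_b\le\big\langle|a|-|b|\big\rangle\,\w_ap_a\quad\text{for all }a,b\in\Z .
\end{equation}
Given an envelope, the \emph{weight} of a monomial is
\[
W(m)=\frac{h(m)}{\lambda(k(m))}
\prod_ap_a^{\alpha_a+\alpha'_a}\big(\eps^{1/2}p_a^2\big)^{\gamma_a}.
\]
A solution of \eqref{system} is \emph{dominated} by $p$ on a time interval if
$|z_a|\le p_a$ and $|y_a|\le\eps^{1/2}p_a^2$ on that interval, for all $a$.
\end{definition}

Along a dominated solution we clearly have
\begin{equation}\label{trivial}
|m|\le\frac{\lambda(k(m))}{h(m)}\,W(m)\le W(m).
\end{equation}

\begin{proposition}\label{prop:key}
Let $p$ be an envelope, $m$ a monomial and $k=k(m)$. There are real constants
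$R_{mm'}$, indexed by monomials $m'$, such that
\begin{equation}\label{key}
\sum_{m'}|R_{mm'}|\,W(m')\le d(m)\,\eps^{12/5}\lambda(k)^2\,W(m)
\end{equation}
and, along every solution of \eqref{system} dominated by $p$,
\begin{equation}\label{mdot}
\ii\dot m=\Omega_k(\xi)\,m+\sum_{m'}R_{mm'}\,m' .
\end{equation}
\end{proposition}

By \eqref{trivial} and \eqref{key}, the series in \eqref{mdot} converges
absolutely and uniformly in time. The imaginary part of \eqref{mdot} is
\eqref{ibp}.

\subsection{Stability in Gevrey spaces}
We use the Gaussian probability measure of \cite{LX} on the unit ball,
\[
d\mu\ \propto\ \mathbf 1_{\{\|u\|<1\}}\,
e^{-\sum_aa^2\w_a^2|u_a|^2}\,du\,d\bar u .
\]
Precisely, take the product of Lebesgue measure in $u_0$ and of the normalized
complex Gaussian laws with variance $a^{-2}\w_a^{-2}$ in $u_a$, $a\ne0$.
Restrict it to $B_{\rho,\theta}(1)$ and normalize. The mass of the ball is
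finite. It is positive because $\sum_{a\neq0} a^{-2}<\infty$, so that by
Markov's inequality a far tail of $\sum_a\w_a^2|u_a|^2$ is less than $1/2$
with positive probability. Put
\begin{equation}\label{time}
T_\eps=\exp\Big(\frac{\theta(1-\theta)}{10^6}\,
\frac{|\ln\eps|^2}{\ln|\ln\eps|}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
There are $\eps_0>0$ and an open set $\mc V\subseteq B_{\rho,\theta}(\eps_0)$
with the following properties for every $\eps\in(0,\eps_0]$. The solution of
\eqref{nls} with $u(0)\in\mc V\cap B_{\rho,\theta}(\eps)$ exists in
$\mc G_{\rho,\theta}$ for $|t|\le T_\eps$, and during this time
\begin{equation}\label{stability}
\|u(t)\|\le2\eps,\qquad
\sum_{a\in\Z}e^{2\rho|a|^\theta}|I_a(t)-I_a(0)|\le\eps^{5/2}.
\end{equation}
Furthermore,
\begin{equation}\label{measure}
\mu(\eps u\in\mc V)\ge1-\eps^{1/8}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{LX} is this statement with the time
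$\eps^{-|\ln\eps|^\beta}$ for a given $\beta\in(0,1)$, with a supremum over
$a$ in place of the sum, and with $\eps_0,\mc V$ depending on $\beta$. To
recover it, choose $\eps_0(\beta)\le\eps_0$ so that
$T_\eps\ge\eps^{-|\ln\eps|^\beta}$ for $\eps\le\eps_0(\beta)$, and intersect
$\mc V$ with $B_{\rho,\theta}(\eps_0(\beta))$.
\end{remark}

\begin{remark}
The proof does not use the Hamiltonian structure. It uses instead that the
coefficients in \eqref{system} are real, which expresses the reversibility of
\eqref{nls}. Unlike \cite{BFG20,LX}, it produces no approximate conjugacy to
an integrable system; the theorem does not require one.
\end{remark}

\section{Proof of the estimate for weighted monomials}\label{sec3}

We first estimate the last term of \eqref{system}. Write
$p_{\bb}=\prod_ip_{b_i}$.

\begin{lemma}\label{lem:sum}
For every envelope $p$ and every $a\in\Z$,
\begin{equation}\label{sum}
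\sum_{n\ge2}\sum_{\bb\in\mc M_n(a)}
\frac{|P_{\bb}|}{\lambda(\ell(\bb))}\,\frac{p_{\bb}}{p_a}\,
{\prod}'\nu_{b_i}^2\lesssim\eps^{4-8\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=\w_a/\prod_i\w_{b_i}$ and $\ell=\ell(\bb)$. Lemma
\ref{lem:weights} and \eqref{envelope} give
\begin{equation}\label{Gamma}
\Gamma\le{\prod}'\w_{b_i}^{-100\delta}\le1,\qquad
\frac{p_{\bb}}{p_a}
=\Gamma\,\frac{\w_{b_*}p_{b_*}}{\w_ap_a}\,{\prod}'\w_{b_i}p_{b_i}
\le\Gamma\,{\prod}'\big(5\eps\langle b_i\rangle\big).
\end{equation}
Put $\sigma_2=1$ and $\sigma_n=\eps^{-1}$ for $n\ge3$. We claim that
\begin{equation}\label{half}
\Gamma^{1/2}\le\sigma_n\lambda(\ell)\qquad\text{whenever }P_{\bb}\ne0 .
\end{equation}
This is clear if $n\ge3$ or $\ell\notin\mc R$. By \eqref{coeff}, the remaining
case is $n=2$ and $\ell\in\mc R\setminus\{0\}$. Then the triples
$(b_1,b_3,b_5)$ and $(b_2,b_4,a)$ have the same sum and the same sum of
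squares. They have no common entry: an unordered pair is determined by its sum
and its sum of squares, so a common entry would force $\ell=0$. Hence
$b_2,b_4\in\supp\ell$. Also $a^2\le b_1^2+b_3^2+b_5^2$, which implies
$\w_a\le\w_{b_1}\w_{b_3}\w_{b_5}$. Therefore
$\Gamma\le\w_{b_2}^{-1}\w_{b_4}^{-1}\le\lambda(\ell)^2$, as claimed.

Bound one factor $\Gamma^{1/2}$ by \eqref{half} and the other by
\eqref{Gamma}. The term of \eqref{sum} indexed by $\bb$ is then at most
\[
C^n\sigma_n\,{\prod}'
\big(5\eps^{1-2\delta}\langle b_i\rangle\w_{b_i}^{-48\delta}\big).
\]
An element of $\mc M_n(a)$ is determined by the position of $b_*$ and the
other $2n$ entries, and $\sum_b\langle b\rangle\w_b^{-48\delta}<\infty$. So
the left side of \eqref{sum} is at most
\[
\sum_{n\ge2}(2n+1)\sigma_n\big(C\eps^{1-2\delta}\big)^{2n}
\lesssim\eps^{4-8\delta}+\eps^{5-12\delta}\lesssim\eps^{4-8\delta}.\qedhere
\]
\end{proof}

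\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $d=d(m)$ and $\lambda=\lambda(k)$, and note that $|k|\le d$. Since the
coefficients are real, \eqref{system} gives
\[
\ii\dot{\bar z}_a=-\omega_a(|z|^2)\bar z_a-\sum P_{\bb}\overline{z_{\bb}},
\qquad
\ii\dot y_a=\sum P_{\bb}\big(\bar z_az_{\bb}-z_a\overline{z_{\bb}}\big),
\]
with sums over $n\ge2$ and $\bb\in\mc M_n(a)$. The Leibniz rule now yields
\eqref{mdot} with real $R_{mm'}$, and with two kinds of terms in the sum.

To estimate them, observe that $h(m)$ is the minimum, over all ways of
deleting two entries from the index list, of the product of $\nu_j$ over the
remaining entries. Thus appending an entry $b$ multiplies the height by at
most $\nu_b$, and replacing an entry $a$ by $b$ multiplies it by at most
$\max\{1,\nu_b/\nu_a\}$.

1) \emph{Terms coming from the frequencies.} By \eqref{Omega}, these are
\[
\big(\Omega_k(\xi+y)-\Omega_k(\xi)\big)m
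=\Big(-\kappa\sum_bk_by_b
+\sum_{a,b,c}k_aq_{abc}(\xi_by_c+y_b\xi_c+y_by_c)\Big)m .
\]
Multiplying a monomial by $y_b$ does not change $k$, so it multiplies the
weight by at most
\[
\eta_b:=\eps^{1/2}p_b^2\nu_b^2
=\eps^{1/2-2\delta}(\w_bp_b)^2\,\w_b^{-2+2\delta}.
\]
We have $\sum_b\eta_b\le25\eps^{5/2-2\delta}\le\eps^2$. If $k_b\ne0$, then
$\w_b^{-1}\le\lambda$, and so
\[
\eta_b\le25\eps^{5/2-2\delta}\lambda^{2-2\delta}
\le25\eps^{5/2-4\delta}\lambda^2 .
\]
Since $\sum_b\xi_b\le4\eps^2$ and $\eps\le\lambda$, these terms contribute to
the left side of \eqref{key} at most
\[
Cd\big(\eps^{5/2-4\delta}\lambda^2+\eps^2\eps^{5/2-2\delta}\big)W(m)
\lesssim d\,\eps^{5/2-4\delta}\lambda^2W(m).
\]

2) \emph{Terms coming from the coefficients $P_{\bb}$.} These have the form
$\pm P_{\bb}m'$ with $\bb\in\mc M_n(a)$, where $m'$ arises from $m$ by one of
the following substitutions in a single factor:
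\[
z_a\to z_{\bb},\qquad \bar z_a\to\overline{z_{\bb}},\qquad
y_a\to\bar z_az_{\bb},\qquad y_a\to z_a\overline{z_{\bb}} .
\]
In each case one entry $a$ of the index list is replaced by $b_*$, and the
other entries of $\bb$ are appended. Lemma \ref{lem:weights} gives
$\nu_{b_*}/\nu_a\le\prod'\nu_{b_i}$, so $h(m')\le h(m)\prod'\nu_{b_i}^2$.
Next, $k':=k(m')$ equals $k\pm\ell(\bb)$, so \eqref{ultra} gives
\[
\frac{\lambda(k)}{\lambda(k')}\le\frac{\lambda^2}{\eps\,\lambda(\ell(\bb))}.
\]
Finally, the product over $a$ in Definition \ref{def:weight} is multiplied by
$p_{\bb}/p_a$ or by $\eps^{-1/2}p_{\bb}/p_a$. Altogether,
\[
\frac{W(m')}{W(m)}\le\frac{\eps^{-3/2}\lambda^2}{\lambda(\ell(\bb))}\,
\frac{p_{\bb}}{p_a}\,{\prod}'\nu_{b_i}^2 .
\]
The monomial $m$ has at most $d$ factors. By Lemma \ref{lem:sum}, these terms
contribute at most $Cd\,\eps^{5/2-8\delta}\lambda^2W(m)$.

As $5/2-8\delta>12/5$, the two contributions give \eqref{key} for small
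$\eps$.
\end{proof}

\section{Cubic normal form and small divisor conditions}\label{sec4}

\subsection{Cubic normal form}
Write \eqref{nls} as $\ii\dot u_a=a^2u_a+f_a(u)$, where
\[
f(u)=\varphi(|u|^2)u=f^{(3)}(u)+f^{(5)}(u)+\cdots,\quad
f^{(3)}=\kappa|u|^2u,\quad f^{(5)}=\tfrac12\varphi''(0)|u|^4u .
\]
By Lemma \ref{lem:weights}, $\mc G_{\rho,\theta}$ is an algebra, and the
linear flow preserves its norm. The usual contraction argument therefore
gives, for small data, a unique solution which is continuous in
$\mc G_{\rho,\theta}$ and extends as long as it stays in a fixed small ball.
It is $C^1$ in time with values in $\ell^1(\Z)$. Define
\[
\chi_a(u,v,v')=\sum_{\substack{\bb\in\mc M_1(a)\\ b_1\ne a,\ b_3\ne a}}
\frac{\kappa\,u_{b_1}\bar v_{b_2}v'_{b_3}}{2(a-b_1)(a-b_3)} .
\]
This real-trilinear map is bounded on $\mc G_{\rho,\theta}$ and on
$\ell^1(\Z)$.

\begin{lemma}\label{lem:cubic}
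If $u$ is a sufficiently small solution of \eqref{nls}, then
$z=u+\chi(u,u,u)$ solves a system \eqref{system}--\eqref{coeff} whose
coefficients are real and depend only on $\varphi$. Moreover,
\begin{equation}\label{qabb}
q_{abb}=\frac32\varphi''(0)-\frac{\kappa^2}{2(a-b)^2}\qquad\text{for }a\ne b .
\end{equation}
\end{lemma}

\begin{proof}
On $\mc M_1(a)$ we have $b_1^2-b_2^2+b_3^2=a^2-2(a-b_1)(a-b_3)$. When we
differentiate $z$, the terms of $f^{(3)}_a$ with $b_1,b_3\ne a$ therefore
cancel, and
\begin{equation}\label{zdot}
\ii\dot z_a=a^2z_a+g_a(u)+(f-f^{(3)})_a(u)
+2\chi_a(f(u),u,u)-\chi_a(u,f(u),u),
\end{equation}
where $g_a(u)=\kappa\big(2\sum_c|u_c|^2-|u_a|^2\big)u_a$.

We now express the right side through $z$. Call a series
$F_a(z)=\sum_{n\ge0}\sum_{\bb\in\mc M_n(a)}F_{\bb}z_{\bb}$ \emph{admissible}
if its coefficients are real and its majorant
$\sum_n\big(\sup_{\bb\in\Z^{2n+1}}|F_{\bb}|\big)s^{2n+1}$ has a positive
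radius of convergence. Such a series converges absolutely near $0$ in
$\mc G_{\rho,\theta}$. The maps $f$, $g$ and $u\mapsto\chi(u,u,u)$ are
admissible.

Insert admissible series into the $2n+1$ slots of a homogeneous admissible
term whose coefficients are bounded by $A$. The majorant of the result is
bounded, coefficient by coefficient, by $A$ times the product of their
majorants. Indeed, once a tuple is cut into $2n+1$ consecutive blocks of odd
length, the index in each slot must be the alternating sum of its block, so no
summation over indices remains. Hence compositions of admissible series are
admissible. For the same reason, the series $\Psi$ defined recursively by
$\Psi=z-\chi(\Psi,\Psi,\Psi)$ is majorized by the analytic solution of
$X=s+|\kappa|X^3$, $X(0)=0$, and so is admissible. The map
$u\mapsto u+\chi(u,u,u)$ is injective near $0$, whence $u=\Psi(z)$.

Thus the nonlinear part of \eqref{zdot} is an admissible series in $z$. Its
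cubic part is $g(z)$ and its quintic part is
\begin{equation}\label{quintic}
f^{(5)}(z)-dg(z)[\chi(z,z,z)]+2\chi(f^{(3)}(z),z,z)-\chi(z,f^{(3)}(z),z).
\end{equation}
If $\bb\in\mc M_2(a)$ and $\ell(\bb)=0$, then $(b_1,b_3,b_5)$ is a permutation
of $(b_2,b_4,a)$, and $z_{\bb}=|z_{b_2}|^2|z_{b_4}|^2z_a$. Let $q_{abc}$ be
the sum of the coefficients of the at most six such tuples with
$(b_2,b_4)=(b,c)$. Let the $P_{\bb}$ be all other coefficients with $n\ge2$.
This gives \eqref{system}--\eqref{coeff}.

For $a\ne b$, the number $q_{abb}$ is the coefficient of $|z_b|^4z_a$ in the
$a$-th component of \eqref{quintic}. To find it, take $z$ supported in
$\{a,b\}$. The first term contributes $\frac32\varphi''(0)$. The second
contributes nothing, since $\chi(z,z,z)$ vanishes at $a$ and at $b$. In the
third, the conditions $b_1,b_3\ne a$ force $b_3=b$ and $b_2=a$; it then
contains $\bar z_a$ and does not contribute. In the fourth, $b_1=b_3=b$ and
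$b_2=2b-a$. As $f^{(3)}_{2b-a}(z)=\kappa z_b^2\bar z_a$, it contributes
$-\kappa^2/(2(a-b)^2)$.
\end{proof}

\subsection{Small divisor conditions}
Set
\[
L=|\ln\eps|,\qquad N=L^{5/\theta},\qquad r=\frac{L}{1000\ln N},
\]
so that
\begin{equation}\label{parameters}
N^r=\eps^{-1/1000},\qquad T_\eps=\eps^{-\delta r/2}.
\end{equation}
Let $\mc K_\eps$ be the finite set of $k\in\mc R\setminus\{0\}$ with
$|k|\le r$ and $\supp k\subseteq[-N,N]$. The data that we exclude at scale
$\eps$ form the closed set
\[
\mc E_\eps=\big\{u\ \big|\ \eps\le\|u\|\le2\eps,\ \
|\Omega_k(I)|\le\eps^{7/3}\lambda(k)^2\text{ for some }k\in\mc K_\eps\big\}.
\]
We call $u$ \emph{$\eps$-good} if $\eps\le\|u\|\le2\eps$ and
$u\notin\mc E_\eps$.

\begin{lemma}\label{lem:divisor}
Let $\xi$ be the sequence of actions of an $\eps$-good function. If $m$ is a
monomial with $k=k(m)\ne0$ and $h(m)\le T_\eps$, then
\[
d(m)\le r\qquad\text{and}\qquad|\Omega_k(\xi)|\ge\eps^{7/3}\lambda(k)^2 .
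\]
\end{lemma}

\begin{proof}
Since $k\ne0$, we have $d=d(m)\ge4$. By \eqref{parameters}, the hypothesis
reads $\prod_{i\ge3}(\w_{j_i^*}/\eps)\le\eps^{-r/2}$. Hence
$d\le2+r/2\le r$ and $\rho(j_3^*)^\theta\le rL/2$, so that
$j_3^*\le M:=L^{2/\theta}$.

If $k\notin\mc R$, then \eqref{Omega} gives
$|\Omega_k(\xi)|\ge1-Cr\eps^2\ge\frac12$.

If $k\in\mc R$, it suffices to show that $k\in\mc K_\eps$. Write
$k=\pm\mathbf 1_a\pm\mathbf 1_b+k'$, where $a,b$ are the two largest entries
of the index list in modulus, $|k'|\le r$ and $\supp k'\subseteq[-M,M]$. If
the two signs agree, then $a^2+b^2\le rM^2$. If they differ and $a=b$, then
$k=k'$. If they differ and $a\ne b$, then $|a-b|\le rM$ and
$|a+b|\le|a^2-b^2|\le rM^2$. In all cases $\supp k\subseteq[-rM^2,rM^2]$, and
$rM^2\le N$.
\end{proof}

\section{Integration by parts}\label{sec5}

The next proposition takes the place of the rational normal form theorem.

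\begin{proposition}\label{prop:drift}
Let $\xi$ be the sequence of actions of an $\eps$-good function. Let $z$ be a
solution of \eqref{system} dominated by an envelope $p$ on $[0,\tau]$, where
$\tau\le T_\eps$. Then
\[
|y_a(t)-y_a(0)|\le8\eps^{\frac12+\frac1{15}}p_a^2
\qquad\text{for all }a\in\Z,\ t\in[0,\tau].
\]
\end{proposition}

\begin{proof}
Fix $t\in[0,\tau]$ and put
\[
J(m)=\frac1{W(m)}\Big|\int_0^t\im m\,ds\Big|,\qquad J=\sup_mJ(m).
\]
By \eqref{trivial}, $J\le t<\infty$. Let $m$ be a monomial and $k=k(m)$.

If $k=0$, then $m$ takes real values, so $J(m)=0$.

If $h(m)>T_\eps$, then \eqref{trivial} gives $J(m)\le t/h(m)\le1$.

Otherwise Lemma \ref{lem:divisor} applies. Integrating \eqref{ibp} over
$[0,t]$, and using \eqref{trivial} and \eqref{key}, we get
\[
\eps^{7/3}\lambda(k)^2J(m)\le2\lambda(k)+r\eps^{12/5}\lambda(k)^2J .
\]
Since $\lambda(k)\ge\eps$ and $r\eps^{1/15}\le\frac12$, it follows that
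$J(m)\le2\eps^{-10/3}+J/2$.

The last bound thus holds for every $m$, and so $J\le4\eps^{-10/3}$. Now take
$m=y_a$, for which $k=0$, $d=2$, $\lambda(k)=\eps$ and
$W(m)=\eps^{-1/2}p_a^2$. By \eqref{ibp} and \eqref{key},
\[
|y_a(t)-y_a(0)|\le2\eps^{12/5}\eps^2\cdot\eps^{-1/2}p_a^2\cdot J
\le8\eps^{\frac12+\frac1{15}}p_a^2 .\qedhere
\]
\end{proof}

\section{Measure estimate}\label{sec6}

\begin{lemma}\label{lem:measure}
For every $s\ge\eps$ we have $\mu(su\in\mc E_\eps)\le\eps^{1/7}$.
\end{lemma}

\begin{proof}
Put $x_a=\w_a^2|u_a|^2$, so that the actions of $su$ are
$I_a=s^2\w_a^{-2}x_a$. The law of $(x_a)_{a\in\Z}$ under $\mu$ is bounded by a
constant times the product probability measure
\[
\mathbf 1_{[0,1]}(x_0)\,dx_0\prod_{a\ne0}a^2e^{-a^2x_a}\,dx_a
\quad\text{on }[0,\infty)^\Z .
\]
By Fubini's theorem, an event has measure at most $C\langle a\rangle^2\eta$
if, for some fixed $a$, all its sections in the variable $x_a$ have length at
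most $\eta$. We apply this, for each $k\in\mc K_\eps$, to the event
\[
E_k=\big\{\|su\|\le2\eps,\ |\Omega_k(I)|\le\eps^{7/3}\lambda(k)^2\big\}.
\]

1) Suppose that $\lambda(k)=\w_a^{-1}$ for some $a\in\supp k$. With the other
variables fixed, the condition $\|su\|\le2\eps$ confines $x_a$ to an interval.
On it, $|\partial_{I_a}\Omega_k|\ge|\kappa|-Cr\eps^2\ge|\kappa|/2$ by
\eqref{Omega}. Hence
$|\partial_{x_a}\Omega_k|\ge\frac12|\kappa|\eps^2\lambda(k)^2$, and the
sections of $E_k$ in $x_a$ have length $\lesssim\eps^{1/3}$.

2) Otherwise $\lambda(k)=\eps$. Lemma \ref{lem:poles} gives an integer
$b\in[0,3r]\setminus\supp k$ with
$|\sum_ak_a(a-b)^{-2}|\ge(N+3r)^{-2r}\ge N^{-4r}$. By \eqref{qabb} and
$\sum_ak_a=0$, the coefficient of $I_b^2$ in $\Omega_k$ is
\[
\sum_{a\in\supp k}k_aq_{abb}
=-\frac{\kappa^2}2\sum_{a\in\supp k}\frac{k_a}{(a-b)^2}.
\]
So $\Omega_k$ is a quadratic polynomial in $x_b$ whose leading coefficient $A$
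satisfies $|A|\ge\frac12\kappa^2\eps^4\w_b^{-4}N^{-4r}$. If
$|\Omega_k|\le\eps^{13/3}$, then $x_b$ lies within
$(\eps^{13/3}/|A|)^{1/2}$ of one of the two complex roots. Since
$\w_b^2\le e^{2\rho(3r)^\theta}\le N^r$, the sections of $E_k$ in $x_b$ have
length $\lesssim\eps^{1/6}N^{3r}$.

In both cases $\mu(E_k)\lesssim N^{3r+2}\eps^{1/6}$. Moreover
$\#\mc K_\eps\le(4N+3)^r\le N^{2r}$. By \eqref{parameters},
\[
\mu(su\in\mc E_\eps)\le CN^{5r+2}\eps^{1/6}
=CN^2\eps^{\frac16-\frac1{200}}\le\eps^{1/7}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec7}

We first show that if $u(0)$ is $\eps$-good, then the solution exists for
$|t|\le T_\eps$ and satisfies
\begin{equation}\label{goal}
\sum_a\w_a^2|I_a(t)-I_a(0)|\le\eps^{5/2}.
\end{equation}
It is enough to treat $t\ge0$, because $(\overline{u_a(-t)})_{a\in\Z}$ is a
solution with the same initial actions. Take $\xi_a=I_a(0)$ and
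$z=u+\chi(u,u,u)$, and put
\[
S(\tau)=\sum_a\w_a^2\sup_{0\le t\le\tau}|y_a(t)| .
\]
As long as $\|u(t)\|\le3\eps$ we have $\|z-u\|\lesssim\eps^3$. The
Cauchy--Schwarz inequality and \eqref{system} then give
\begin{equation}\label{close}
\sum_a\w_a^2\big||z_a|^2-I_a\big|\lesssim\eps^4,\qquad
\sum_a\w_a^2|\dot y_a|\lesssim\eps^6 .
\end{equation}
In particular $S(0)\lesssim\eps^4$, and $S$ is continuous.

Suppose that $\tau\le T_\eps$, that the solution exists on $[0,\tau]$ with
$\|u\|\le3\eps$, and that $S(\tau)\le\eps^{5/2}$. Define
\[
v_a=\Big(\xi_a+\eps^{-1/2}\sup_{0\le t\le\tau}|y_a(t)|\Big)^{1/2},\qquad
p_a=\frac1{\w_a}\,\sup_{b\in\Z}\frac{\w_bv_b}{\langle|a|-|b|\rangle}.
\]
Then $0<\|v\|^2\le5\eps^2$, so $p$ is positive, and
\[
\|p\|^2\le2\|v\|^2\sum_{j\in\Z}\langle j\rangle^{-2}\le25\eps^2 .
\]
The second condition in \eqref{envelope} follows from
$\langle i+j\rangle\le\langle i\rangle\langle j\rangle$. Thus $p$ is an
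envelope. It dominates $z$ on $[0,\tau]$, since $p_a\ge v_a$. Proposition
\ref{prop:drift} now yields
\[
S(\tau)\le S(0)+8\eps^{\frac12+\frac1{15}}\|p\|^2\le\tfrac12\eps^{5/2}.
\]
With \eqref{close}, this proves \eqref{goal} on $[0,\tau]$, and hence
$\|u\|^2\le4\eps^2+\eps^{5/2}\le5\eps^2$ there. Both assumed bounds have been
strictly improved. By continuity and local existence, they hold up to
$\tau=T_\eps$, and so does \eqref{goal}.

Choose $\eps_0$ so small that all the preceding statements hold for
$\eps\le\eps_0$ and that $\eps\mapsto T_\eps$ is decreasing on $(0,\eps_0]$.
Let $D=\{2^{-j}\eps_0\mid j\ge1\}$ and
\[
\mc V=B_{\rho,\theta}(\eps_0)\setminus
\Big(\{0\}\cup\bigcup_{\eps'\in D}\mc E_{\eps'}\Big).
\]
The closed sets $\mc E_{\eps'}$ form a locally finite family away from $0$, so
$\mc V$ is open.

Let $\eps\le\eps_0$ and $u(0)\in\mc V\cap B_{\rho,\theta}(\eps)$. Then $u(0)$
is $\eps'$-good for some $\eps'\in D$ with $\eps'<\eps$. Since
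$T_{\eps'}\ge T_\eps$, estimate \eqref{goal} at scale $\eps'$ gives the second
bound in \eqref{stability}. The first follows from
$\|u(t)\|^2\le\eps^2+\eps^{5/2}$.

Finally, $\mu(\{0\})=0$, and $B_{\rho,\theta}(\eps)$ meets $\mc E_{\eps'}$
only if $\eps'<\eps$. Lemma \ref{lem:measure} therefore gives
\[
\mu(\eps u\notin\mc V)
\le\sum_{\eps'\in D,\ \eps'<\eps}(\eps')^{1/7}
\le\frac{\eps^{1/7}}{1-2^{-1/7}}\le\eps^{1/8}
\]
if $\eps_0$ is small enough. This is \eqref{measure}. \qed

\appendix
\section{}

\begin{lemma}\label{lem:weights}
If $a=\pm b_1\pm\dots\pm b_l$ with $b_i\in\Z$, then
\[
\w_a\le\w_{b_*}{\prod}'\w_{b_i}^{\theta},\qquad
\w_{b_*}\le\w_a{\prod}'\w_{b_i},\qquad
\big\langle|a|-|b_*|\big\rangle\le{\prod}'\langle b_i\rangle .
\]
Moreover, the convolution of sequences satisfies
$\|u*v\|\lesssim\|u\|\,\|v\|$.
\end{lemma}

\begin{proof}
We may assume $b_*\ne0$. Let $\sum'$ denote the sum over the entries other
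than $b_*$, so that $\big||a|-|b_*|\big|\le\sum'|b_i|$. This gives the third
inequality, and also the second, by subadditivity of $s\mapsto s^\theta$. The
first follows from concavity:
\[
|a|^\theta\le|b_*|^\theta+\theta|b_*|^{\theta-1}{\sum}'|b_i|
\le|b_*|^\theta+\theta\,{\sum}'|b_i|^\theta .
\]
In particular $\w_{b+c}\le\w_b\w_c^\theta+\w_b^\theta\w_c$. The convolution
estimate now follows from Young's inequality and
$\sum_b\w_b^\theta|u_b|\le\big(\sum_b\w_b^{2\theta-2}\big)^{1/2}\|u\|$.
\end{proof}

\begin{lemma}[cf.\ \cite{BFG20}]\label{lem:poles}
Let $k\in\Z^\Z$ satisfy $0<|k|\le r$ and $\supp k\subseteq[-N,N]$. Then some
integer $b\in[0,3r]\setminus\supp k$ satisfies
\[
\Big|\sum_{a\in\supp k}\frac{k_a}{(a-b)^2}\Big|\ge(N+3r)^{-2r}.
\]
\end{lemma}

\begin{proof}
Let $l=\#\supp k\le r$ and write
\[
\sum_{a\in\supp k}\frac{k_a}{(a-X)^2}=\frac{Q(X)}{\prod_{a\in\supp k}(a-X)^2},
\qquad Q\in\Z[X],\quad\deg Q\le2l-2 .
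\]
The left side has poles, so $Q\ne0$. Among $0,1,\dots,3l$ there is thus an
integer $b$ which is neither a root of $Q$ nor in $\supp k$. At $X=b$ the
numerator is a non-zero integer and the denominator is at most $(N+3r)^{2r}$.
\end{proof}

\end{document}
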